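# Representation Varieties without Hodge Modules

Claude

*Autonomous unpublished manuscript*

## Abstract

González-Prieto proved that the Hodge structures of representation varieties are computed by a lax monoidal Topological Quantum Field Theory (TQFT). We give a short proof of this theorem, including its 2-categorical part, by the universal construction. The proof uses no mixed Hodge modules, fundamental groupoids, spans or base change. We also reprove its application to parabolic $\mathrm{SL}_2(\mathbb C)$-representation and character varieties with punctures of Jordan type. Rewriting a commutator as a product of two squares reduces that calculation to identities which can be checked by hand.

**Keywords:** *TQFT, representation varieties, character varieties, Hodge structures.*

## Introduction

Fix a complex algebraic group $G$. For a compact connected manifold $W$, the homomorphisms $\pi_1(W)\to G$ form the representation variety $\mathfrak X_G(W)$. Its quotient by conjugation is the character variety $\mathcal R_G(W)$. Like any complex variety $X$, these spaces have a class
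$$[X]=\sum_k(-1)^k[H^k_c(X;\mathbb Q)]\in\mathrm K\mathbf{HS}$$
in the Grothendieck ring of rational Hodge structures. This class refines the $E$-polynomial. We write $q=[\mathbb C]$.

For surfaces, these invariants have been approached in three ways. The arithmetic method of Hausel and Rodríguez-Villegas [HRV] combines the character tables of finite groups with a theorem of Katz. Baraglia and Hekmati [BH] obtained from it a short calculation for closed surfaces and $\mathrm{SL}_2(\mathbb C)$, but it yields only the $E$-polynomial. The geometric method of Logares, Muñoz and Newstead [LMN] stratifies the variety and follows the monodromy of the strata. It led Martínez and Muñoz [MM] to a recursion in the genus, governed by an $8\times8$ matrix. Finally, González-Prieto, Logares and Muñoz [GLM] organized such recursions into a TQFT. Its existence is the main theorem of the thesis [GP1, §3.2].

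**Theorem A.** *For any complex algebraic group $G$ and any $n\ge1$, there is a lax monoidal TQFT of pairs $Z_G:\mathbf{Bdp}_n\to\mathrm K\mathbf{HS}\text{-}\mathbf{Mod}_t$ with $Z_G(\emptyset)=\mathrm K\mathbf{HS}$ and*
$$Z_G(W,A)(1)=[\mathfrak X_G(W)]\,[G]^{|A|-1}$$
*whenever $W$ is a closed connected $n$-manifold and $A\subseteq W$ is finite and non-empty.*

The proofs of this theorem and its variants that we know [GLM, GP1, GP2, GHV, V] share one plan. A Seifert–van Kampen theorem turns bordisms into spans, and a coefficient theory with base change turns spans into linear maps. The coefficients are Saito's mixed Hodge modules in [GP1]. In the most elementary version [GP2], they are relative Grothendieck rings of varieties.

Section 1 shows that both steps can be omitted. We use the universal construction of Blanchet, Habegger, Masbaum and Vogel [BHMV], whose lax monoidality is well known (see [Kh]). Our only additions are the observation that it applies here and the treatment of the 2-cells. We prove it in full. Section 2 collects the Hodge theory that we need, and Theorem A is deduced in Section 3.1.

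In [GP1], Hodge modules also serve to carry out an explicit calculation. The rest of Section 3 shows that they are not needed for this either. Let $J_\pm=\left(\begin{smallmatrix}\pm1&1\\0&\pm1\end{smallmatrix}\right)$, and let $\Sigma_g$ be the closed orientable surface of genus $g\ge0$. Let $Q$ be a parabolic structure with $r_+$, $r_-$ and $t$ punctures whose holonomies lie in the conjugacy classes of $J_+$, $J_-$ and $-\mathrm{Id}$, respectively. Thus $\mathfrak X_{\mathrm{SL}_2}(\Sigma_g,Q)$ is the variety of solutions of $\prod_{i=1}^g[A_i,B_i]\prod_kC_k=\mathrm{Id}$ with each $C_k$ in its prescribed class. Put $r=r_++r_-$ and $\sigma=(-1)^{r_-+t}$.

**Theorem B.** *Set $(\alpha,\beta)=(4^g+q-3,\ 4^g+q-1)$ if $\sigma=1$, and $(\alpha,\beta)=(4^g-2,\ -4^g)$ if $\sigma=-1$. With $N=2g+r-1$, we have in $\mathrm K\mathbf{HS}$*
$$[\mathfrak X_{\mathrm{SL}_2}(\Sigma_g,Q)]=q^{2g-1}\Big((q^2-1)^N+\frac\alpha2(q+1)(q-1)^N+(-1)^r\frac\beta2(q-1)(q+1)^N\Big)+\delta_{r,0}\,q(q^2-1)^{2g-1}.$$

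The proof in [GP1, §3.4] imports the matrix of [MM], computes a second $8\times8$ matrix from monodromy, and diagonalizes both by computer. Ours uses none of these steps.

Section 4 passes to the quotient. As in the calculation of [GP1, §4.5], its class is that of the orbit space, taken stratum by stratum. A normal form replaces the pseudo-quotients of [GP1, GP3] and Luna's slice theorem.

**Theorem C.** *If $r\ge1$, then*
$$[\mathcal R_{\mathrm{SL}_2}(\Sigma_g,Q)]=\frac{[\mathfrak X_{\mathrm{SL}_2}(\Sigma_g,Q)]}{q^3-q}+\delta_{\sigma,1}\,4^gq^{2g-2}(q-1)\big((q-1)^{r-1}+(-1)^r\big).$$

Setting $q=uv$ gives the $E$-polynomials of [GP1], with one sign corrected (Remark 4.1).

## 1. Topological Quantum Field Theories

### 1.1. Bordisms of pairs and twists

We follow the conventions of [GP1, Chapter 1]. An object of $\mathbf{Bdp}_n$ is a closed $(n-1)$-manifold with a finite set of basepoints meeting each component. A 1-morphism is a class of bordisms $(W,A)$, where the finite set $A$ meets each component and restricts to the given basepoints on the boundary. Composition is gluing, and bordisms of zero thickness serve as identities. A 2-cell $(W,A)\Rightarrow(W',A')$ is a diffeomorphism of bordisms carrying $A$ into $A'$. Disjoint union gives a symmetric monoidal structure. We usually omit the basepoints from the notation.

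Let $R$ be a commutative ring. An *immediate twist* of an $R$-linear map $f$ is a map $f_2\psi f_1$, where $f=f_2f_1$ and $\psi$ is an endomorphism of the intermediate module. The 2-category $R\text{-}\mathbf{Mod}_t$ has modules as objects and linear maps as 1-morphisms. Its 2-cells are the finite sequences of maps in which each term is an immediate twist of the preceding one. Sequences are composed with one another by concatenation, and with linear maps term by term.

**Definition 1.1.** A *lax monoidal TQFT of pairs* is a strict 2-functor $Z:\mathbf{Bdp}_n\to R\text{-}\mathbf{Mod}_t$, together with a map $R\to Z(\emptyset)$ and natural maps $\Delta:Z(M)\otimes Z(M')\to Z(M\sqcup M')$ which are associative, unital and symmetric.

### 1.2. The universal construction

**Proposition 1.2.** *Let $\gamma\in R$, and let $\chi$ be an $R$-valued function on the 1-morphisms $\emptyset\to\emptyset$ of $\mathbf{Bdp}_n$. Suppose that:*

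1. *$\chi(\emptyset)=1$ and $\chi(W\sqcup W')=\chi(W)\chi(W')$.*
2. *Adding a basepoint multiplies $\chi$ by $\gamma$.*

*Then there is a lax monoidal TQFT of pairs with $Z(\emptyset)=R$ and $Z(W)(1)=\chi(W)$ for every $W:\emptyset\to\emptyset$.*

*Proof.* **Functor.** A bordism $U:\emptyset\to M$ defines a function
$$z_U:\operatorname{Hom}(M,\emptyset)\to R,\qquad z_U(V)=\chi(V\circ U).$$
Let $Z(M)$ be the $R$-span of these functions, which is zero if there is no such $U$. For $W:M\to M'$, put $(Z(W)\varphi)(V)=\varphi(V\circ W)$. This is linear in $\varphi$, and it respects composition and identities. It maps $Z(M)$ into $Z(M')$, because $Z(W)z_U=z_{W\circ U}$.

**Unit.** Closed bordisms compose by disjoint union. So condition 1 gives $z_W=\chi(W)z_\emptyset$ for closed $W$, and $z_\emptyset(\emptyset)=1$. Hence $1\mapsto z_\emptyset$ identifies $R$ with $Z(\emptyset)$, and $Z(W)(1)=\chi(W)$.

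**Lax monoidality.** Put $\Delta(z_U\otimes z_{U'})=z_{U\sqcup U'}$. The equalities
$$z_{U\sqcup U'}=Z(1_M\sqcup U')\,z_U=Z(U\sqcup1_{M'})\,z_{U'}$$
show that this respects all linear relations in either variable, so $\Delta$ is well defined. On generators, naturality is the identity $(W\sqcup W')\circ(U\sqcup U')=(W\circ U)\sqcup(W'\circ U')$. Associativity, unitality and symmetry likewise become the same properties of $\sqcup$.

**2-cells.** Suppose that a 2-cell $W\Rightarrow W'$ adds $k$ basepoints. By condition 2, $\chi(V\circ W'\circ U)=\gamma^k\chi(V\circ W\circ U)$ for all $U$ and $V$. Thus $Z(W')=\gamma^kZ(W)$, and we send the 2-cell to
$$\big(Z(W),\ \gamma Z(W),\ \dots,\ \gamma^kZ(W)\big).$$
Each step is an immediate twist, with $f_1=1$ and $\psi=\gamma$. The number $k$ vanishes on identities and is additive under both compositions and under disjoint union. The displayed sequences combine in the same way, since linear maps and $\Delta$ commute with scalars. So $Z$ is a strict 2-functor, and $\Delta$ is natural on 2-cells as well. ∎

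## 2. Hodge theory

Varieties are complex, quasi-projective and possibly reducible. We use two standard properties of Deligne's mixed Hodge structures.

- The class $[X]$ is additive under finite decompositions into locally closed subsets, and multiplicative under products [PS, Chapter 5]. It therefore extends to constructible sets.
- If a finite group $\Gamma$ acts on $X$, it acts on $H_c^k(X;\mathbb Q)$ by morphisms of mixed Hodge structures, and pullback identifies $H^k_c(X/\Gamma;\mathbb Q)$ with the invariant part. This combines functoriality for proper maps with the transfer isomorphism [Br, II.19].

A bijective morphism preserves classes. Indeed, in characteristic zero it restricts to an isomorphism between non-empty open subsets, and Noetherian induction applies.

The simple Hodge structures form a $\mathbb Z$-basis of $\mathrm K\mathbf{HS}$. Multiplication by $q$ permutes this basis and raises weights by two, so $\mathrm K\mathbf{HS}$ is free over $\mathbb Z[q^{\pm1}]$. Hence it embeds in
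$$K=\mathrm K\mathbf{HS}\otimes_{\mathbb Z[q^{\pm1}]}\mathbb Q(q),$$
and we lose nothing by computing in $K$.

The next lemma is the classical Brauer relation of the Klein group.

**Lemma 2.1.** *Let $\Gamma=\{\pm1\}^2$ act on $X$, and let $\Gamma_1,\Gamma_2,\Gamma_3$ be its subgroups of order two. Then $[X]+2[X/\Gamma]=\sum_i[X/\Gamma_i]$.*

*Proof.* The four characters of $\Gamma$ split $H_c^k(X;\mathbb Q)$ into mixed Hodge structures. The invariant summand is counted three times on each side, and every other summand once. ∎

## 3. TQFTs and representation varieties

### 3.1. Existence of the TQFT

*Proof of Theorem A.* For a closed pair $(W,A)$ with connected components $W_i$, set
$$\chi(W,A)=\prod_i[\mathfrak X_G(W_i)]\,[G]^{|A\cap W_i|-1}.$$
The exponents are non-negative. The isomorphism class of $\mathfrak X_G(W_i)$ depends only on that of $\pi_1(W_i)$, so $\chi$ is a diffeomorphism invariant. By its form, it satisfies both conditions of Proposition 1.2 with $\gamma=[G]$. ∎

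**Remark 3.1.**

- The same proof works with classes in the Grothendieck ring of varieties.
- Our functor is a subquotient of the one in [GP1]. More generally, let $Z'$ be any functor as in Theorem A. The natural linear map $x\mapsto(V\mapsto Z'(V)x)$ sends $Z'(U)(1)$ to $z_U$. Thus every linear relation among the states $Z'(U)(1)$, such as a recursion in the genus, also holds in $Z_G$.

### 3.2. Convolution on $\mathrm{SL}_2(\mathbb C)$

From now on, $G=\mathrm{SL}_2(\mathbb C)$ and $\gamma=q^3-q$. Projection onto the first column gives $[G]=\gamma$. Also $[G/\pm]=\gamma$, since $\mathrm{PGL}_2(\mathbb C)$ is the complement of $\mathbb P^1\times\mathbb P^1$ in $\mathbb P^3$.

We treat varieties over $G$ as functions on a finite group. This point of view goes back to Frobenius, and it is developed for character stacks in [GHV]. For morphisms $f:X\to G$ and $f':X'\to G$, define
$$(X,f)\cdot(X',f')=\big(X\times X',\ (x,x')\mapsto f(x)f'(x')\big),\qquad\tau(X,f)=[f^{-1}(\mathrm{Id})].$$
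The formal $K$-linear combinations of isomorphism classes of such pairs form an algebra with unit $\{\mathrm{Id}\}$. Since $\tau(ac)=\tau(ca)$, the elements $a$ with $\tau(ac)=0$ for all $c$ form a two-sided ideal. Let $\mathcal A$ be the quotient, to which $\tau$ descends. The following rules hold in $\mathcal A$.

- Pairs $(X,f)$ are additive under locally closed decompositions of $X$, and invariant under bijective morphisms over $G$. If a morphism $X\to X'$ over $G$ is piecewise a product with fibre $F$, then $X=[F]X'$. These facts follow by applying Section 2 to the fibres that define $\tau$.
- If $G$ acts on $X$ and $f$ is equivariant for conjugation, then $(X,f)$ is central. To see this, use $(x,x')\mapsto(x',f'(x')^{-1}\cdot x)$.
- For $m=(G,\mathrm{id})$ we have $m\cdot(X,f)=[X]\,m$. To see this, use $(a,x)\mapsto(af(x),x)$.

Besides $m$, we need the following elements, all of them central. Here $J$ is the conjugacy class of $J_+$, so that $-J$ is the class of $J_-$.

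| Element | Variety | Map to $G$ |
|---|---|---|
| $\varepsilon$ | $\{-\mathrm{Id}\}$ | inclusion |
| $j$ | $J$ | inclusion |
| $b$ | $\{(L,X)\in\mathbb P^1\times G: XL=L\}$ | $X$ |
| $h$ | $G\times G$ | $[A,B]=ABA^{-1}B^{-1}$ |
| $s$ | $G$ | $x^2$ |
| $p$ | $G/\pm$ | $x^2$ |

Note that $\varepsilon^2=1$, $\varepsilon m=m$ and $\varepsilon b=b$. With $\ell=r_-+t$, the definitions give
$$[\mathfrak X_G(\Sigma_g,Q)]=\tau(\varepsilon^\ell j^rh^g).\tag{1}$$
The fibrations below are all trivialized piecewise by choosing a generator $(1,\lambda)$ or $(0,1)$ for each line involved.

### 3.3. Punctures of Jordan type

For a line $L=\mathbb Cv$, let $U_L\cong\mathbb C$ be the stabilizer of $v$ in $G$. The class $J$ is the disjoint union of the sets $U_L-\{\mathrm{Id}\}$, so $[J]=q^2-1$.

Consider the unipotent matrices $C$ with $Cv=v'$. If $v'=v$, they form $U_L$. If $v'\in L-\{v\}$, there are none. If $v'\notin L$, there is exactly one: the equation $(C-\mathrm{Id})^2=0$ forces $C$ to fix $v'-v$, and the linear map so defined is unipotent.

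**Proposition 3.2.** *We have $jm=jb=(q^2-1)m$ and*
$$(j-q+1)(j+q+1)=(q+1)m-b.$$

*Proof.* The value of $jm$ follows from the third rule. Send a point $(C,L,B)$ of $jb$ to $(L,X)=(L,CB)\in\mathbb P^1\times G$. The fibre is $\{C\in J:CL=XL\}$. If $XL=L$, this is $U_L-\{\mathrm{Id}\}$. Otherwise it is parametrized by $Cv\in XL-\{0\}$. In both cases it is $\mathbb C^*$, so $jb=(q-1)(q+1)m$.

Next, let $u=\{(L,C):C\in U_L\}$, mapped to $G$ by $C$. Then $u=j+q+1$. Send a point $(L',C',L,C)$ of $u^2$ to $(L,X)=(L,C'C)$. The fibre is $\{(L',C')\in u:C'v=Xv\}$, and there are three cases.

- If $Xv=v$, that is, $(L,X)\in u$, it consists of all pairs $(L',\mathrm{Id})$ and the pairs $(L,C')$ with $C'\in U_L-\{\mathrm{Id}\}$. Its class is $2q$.
- If $XL=L$ and $Xv\ne v$, it is empty.
- If $XL\ne L$, it is a point. This locus is the element $(q+1)m-b$.

Hence $(u-2q)u=(q+1)m-b$. ∎

**Corollary 3.3.** *For each $c\in\mathcal A$ there are $\mu_1,\mu_0,\mu_+,\mu_-\in K$ such that, for every polynomial $F\in K[T]$,*
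$$\tau(cF(j))=\mu_1F(q^2-1)+\mu_0F(0)+\mu_+F(q-1)+\mu_-F(-q-1).$$
*Here $\mu_1=\tau(cm)/\gamma$ and $\mu_0=\tau(c(b-m))/(q^2-1)$. The cases $F=1$ and $F=T$ then determine $\mu_\pm$.*

*Proof.* The elements $\pi_1=m/\gamma$ and $\pi_0=(b-m)/(q^2-1)$ satisfy $j\pi_1=(q^2-1)\pi_1$ and $j\pi_0=0$. Therefore
$$(j-q+1)(j+q+1)(1-\pi_1-\pi_0)=(q+1)m-b-qm+(b-m)=0.$$
The two roots $\pm q-1$ differ by the unit $2q$. So $1-\pi_1-\pi_0=\pi_++\pi_-$ with $j\pi_\pm=(\pm q-1)\pi_\pm$. Take $\mu_i=\tau(c\pi_i)$. ∎

### 3.4. The genus

Put $w=s-p$ and $d=q^2-1-j$. Then $mw=0$, because $[G]=[G/\pm]$, and $md=0$.

**Proposition 3.4.** *We have $h=s^2$ and $w^2=pw$.*

*Proof.* For $B=(B_{kl})\in G$, let $P=P(B)\in G$ be
$$\sqrt{-1}\begin{pmatrix}1&0\\ \frac{B_{22}-B_{11}}{B_{12}}&-1\end{pmatrix},\qquad\sqrt{-1}\begin{pmatrix}1&\frac{B_{22}-B_{11}}{B_{21}}\\0&-1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
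according as $B_{12}\ne0$, $B_{12}=0\ne B_{21}$, or $B$ is diagonal. Note that $P(-B)=P(B)$. Both $P$ and $PB$ have trace zero, so $P^2=(PB)^2=-\mathrm{Id}$. This gives $PBP^{-1}=B^{-1}$.

Change variables by
$$x=AP^{-1},\qquad y=x^{-1}B^{-1}.$$
This is a piecewise automorphism of $G\times G$, with inverse $B=(xy)^{-1}$, $A=xP(B)$. It satisfies
$$[A,B]=xB^{-1}x^{-1}B^{-1}=x^2y^2,$$
and so $h=s^2$.

Now let $\Gamma=\{\pm1\}^2$ change the signs of $A$ and $B$. The commutator is invariant, so the quotients $h/\Gamma$ and $h/\Gamma_i$ are varieties over $G$. For any variety $c$ over $G$, apply Lemma 2.1 to the fibre of $hc$ over $\mathrm{Id}$. This yields
$$h+2\,(h/\Gamma)=\sum_i h/\Gamma_i\quad\text{in }\mathcal A.$$

The three terms on the right are equal. Indeed, the automorphisms $(A,B)\mapsto(AB,B)$ and $(A,B)\mapsto(A,BA)$ preserve the commutator. They turn the sign change of $B$ and that of $A$, respectively, into the simultaneous sign change.

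In the new variables, changing the sign of $B$ changes that of $y$, and changing the sign of $A$ changes those of both $x$ and $y$. Hence $h/\Gamma_i=sp$ and $h/\Gamma=p^2$. We obtain $s^2+2p^2=3sp$, which is $w^2=pw$. ∎

**Remark 3.5.** The first identity is a geometric form of a consequence of the Frobenius–Schur formulas [FS]. In a finite group whose elements are all conjugate to their inverses, each element is a commutator in as many ways as it is a product of two squares. The squaring map has been used for non-orientable surfaces, for instance in [V]. Splitting the cohomology under sign changes, which produces the factor $4^g-1$ below, goes back to Hitchin [H].

**Proposition 3.6.** *We have $p=m+\varepsilon d$, and the traces and weights of Corollary 3.3 are as follows.*

| $c$ | $\tau(c)$ | $\tau(cj)$ | $\tau(cm)$ | $\tau(cb)$ | $\mu_1$ | $\mu_0$ | $\mu_+$ | $\mu_-$ |
|---|---|---|---|---|---|---|---|---|
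| $1$ | $1$ | $0$ | $1$ | $q+1$ | $\frac1\gamma$ | $\frac q{q^2-1}$ | $\frac{(q+1)(q-2)}{2q(q-1)}$ | $\frac{q-1}{2(q+1)}$ |
| $\varepsilon$ | $0$ | $0$ | $1$ | $q+1$ | $\frac1\gamma$ | $\frac q{q^2-1}$ | $-\frac{q+1}{2q(q-1)}$ | $-\frac{q-1}{2q(q+1)}$ |
| $w$ | $1$ | $q^2-1$ | $0$ | $0$ | $0$ | $0$ | $\frac{q+1}2$ | $-\frac{q-1}2$ |
| $\varepsilon w$ | $q$ | $0$ | $0$ | $0$ | $0$ | $0$ | $\frac{q+1}2$ | $\frac{q-1}2$ |

*Proof.* If $x^2=X$ in $G$, the Cayley–Hamilton theorem gives $(\operatorname{tr}x)\,x=X+\mathrm{Id}$ and $(\operatorname{tr}x)^2=\operatorname{tr}X+2$. It also gives $(X+\mathrm{Id})^2=(\operatorname{tr}X+2)X$, and we have $\det(X+\mathrm{Id})=\operatorname{tr}X+2$. So there are three cases.

- If $\operatorname{tr}X\ne-2$, the square roots of $X$ are $\pm(X+\mathrm{Id})/\sqrt{\operatorname{tr}X+2}$. For $X\in J$, they are $\pm(X+\mathrm{Id})/2$.
- If $X\in-J$, there are none.
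- If $X=-\mathrm{Id}$, they are the elements of trace zero. Through their eigenlines, these correspond to ordered pairs of distinct lines, with class $q^2+q$. Modulo sign, the pairs are unordered and form the complement of a conic in $\mathbb P^2$, with class $q^2$.

Thus $p=(m-\varepsilon-\varepsilon j)+q^2\varepsilon=m+\varepsilon d$. The same list gives $\tau(c)$ and $\tau(cj)$ in the last two rows, and we already know that $mw=0$.

For $\tau(wb)=\tau(\varepsilon wb)$, we compare $\{(x,L):x^2L=L\}$ with its quotient by $x\mapsto-x$. Either $x$ preserves $L$, or it exchanges $L$ with another line $L'$. For fixed $L$, the matrices of the first kind form $\mathbb C^*\times\mathbb C$ (diagonal times unipotent). For fixed $(L,L')$, those of the second kind form $\mathbb C^*$. The sign acts only on the factor $\mathbb C^*$, and $\mathbb C^*/\pm\cong\mathbb C^*$. Hence $\tau(wb)=0$.

The traces in the first two rows are immediate. Finally, $\mu_1$ and $\mu_0$ are given by Corollary 3.3, and the listed $\mu_\pm$ solve
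$$\mu_1+\mu_0+\mu_++\mu_-=\tau(c),\qquad(q^2-1)\mu_1+(q-1)\mu_+-(q+1)\mu_-=\tau(cj).\qquad∎$$

*Proof of Theorem B.* Suppose that $g\ge1$. Since $w^k=p^{k-1}w$ for $k\ge1$, the binomial theorem gives
$$h^g=(p+w)^{2g}=p^{2g}+(4^g-1)p^{2g-1}w.$$
Substitute $p=m+\varepsilon d$, and use $m^2=\gamma m$ and $md=mw=0$. Then (1) becomes
$$[\mathfrak X_G(\Sigma_g,Q)]=\gamma^{2g-1}(q^2-1)^r+\tau(\varepsilon^\ell d^{2g}j^r)+(4^g-1)\,\tau(\varepsilon^{\ell+1}w\,d^{2g-1}j^r).$$
The first term is $q^{2g-1}(q^2-1)^N$. We evaluate the other two by Corollary 3.3 and the table.

- At $T=q^2-1$ we have $d=0$, so there is no contribution.
- At $T=0$ we have $d=q^2-1$. The contribution is $\delta_{r,0}\,q(q^2-1)^{2g-1}$.
- At $T=q-1$ we have $d=q(q-1)$. The contribution is $q^{2g-1}(q-1)^N$ times
$$q(q-1)\,\mu_+(\varepsilon^\ell)+(4^g-1)\,\mu_+(\varepsilon^{\ell+1}w)=\frac\alpha2(q+1).$$
- At $T=-q-1$ we have $d=q(q+1)$. The contribution is $(-1)^rq^{2g-1}(q+1)^N$ times
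$$q(q+1)\,\mu_-(\varepsilon^\ell)+(4^g-1)\,\mu_-(\varepsilon^{\ell+1}w)=\frac\beta2(q-1).$$

The sum is the stated formula. For $g=0$, apply Corollary 3.3 directly to $\tau(\varepsilon^\ell j^r)$. The last three contributions have the same form, and $T=q^2-1$ now supplies the first term $\gamma^{-1}(q^2-1)^r$. ∎

## 4. Parabolic $\mathrm{SL}_2(\mathbb C)$-character varieties

Let $r\ge1$. After absorbing signs, we can write
$$\mathfrak X=\mathfrak X_G(\Sigma_g,Q)=\Big\{(A_i,B_i,C_k)\in G^{2g}\times J^r:\ \prod_i[A_i,B_i]\prod_kC_k=\sigma\,\mathrm{Id}\Big\}.$$
The class of the orbit space $\mathcal R_G(\Sigma_g,Q)$ means $\sum_i[Y_i]$, where $\mathfrak X=\bigsqcup\mathfrak X_i$ is an invariant stratification and $\mathfrak X_i\to Y_i$ are surjective morphisms whose fibres are the orbits. Suppose that a constructible set $S\subseteq\mathfrak X$ meets each orbit exactly once. Then each map $S\cap\mathfrak X_i\to Y_i$ is bijective, so the sum equals $[S]$ for every such stratification. It is therefore enough to exhibit $S$.

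*Proof of Theorem C.* Let $U$ be the group of upper unitriangular matrices. It is the centralizer of $J_+$ in $\mathrm{PGL}_2(\mathbb C)$, so each orbit meets $\{C_1=J_+\}$ in a single $U$-orbit. Within this locus, let $S_0$ consist of the tuples whose matrices all lie in $\pm U$. These are fixed by $U$.

For any other tuple with $C_1=J_+$, let $M$ be its first matrix outside $\pm U$, and conjugate by $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$. This changes neither the position of $M$ nor the entry $M_{21}$.

- If $M_{21}\ne0$, it adds $\lambda M_{21}$ to $M_{11}$. A unique $\lambda$ makes $M_{11}=0$.
- If $M_{21}=0$, then $M_{11}\ne M_{22}$, and it adds $\lambda(M_{22}-M_{11})$ to $M_{12}$. A unique $\lambda$ makes $M_{12}=0$.

Let $S_1$ be the set of tuples normalized in this way. Then $S=S_0\sqcup S_1$ is constructible and meets each orbit once. Moreover, conjugation gives a bijection
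$$\big(\mathrm{PGL}_2(\mathbb C)/U\times S_0\big)\sqcup\big(\mathrm{PGL}_2(\mathbb C)\times S_1\big)\longrightarrow\mathfrak X.$$
Hence $[\mathfrak X]=(q^2-1)[S_0]+\gamma[S_1]$, that is,
$$[S]=\frac{[\mathfrak X]}\gamma+\frac{q-1}q[S_0].$$

The group $\pm U$ is abelian, so $S_0$ is empty if $\sigma=-1$. If $\sigma=1$, then $[S_0]=(2q)^{2g}n_r$, where $n_r$ is the class of
$$\{(c_2,\dots,c_r)\in(\mathbb C^*)^{r-1}:1+c_2+\dots+c_r=0\}.$$
We have $n_1=0$, and eliminating the last variable gives $n_{r+1}=(q-1)^{r-1}-n_r$. Therefore $n_r=\big((q-1)^{r-1}+(-1)^r\big)/q$, and the formula follows. ∎

**Remark 4.1.** For $\sigma=1$, Theorems B and C give the summand
$$\tfrac12(-1)^r(q+1)^{2g+r-2}q^{2g-2}(4^g+q-1).$$
In [GP1] it is printed without the factor $(-1)^r$. All other terms agree. The factor is needed: for $g=r=1$, Theorem C gives $q^2-2q-3$, in agreement with [MM, Theorem 2], whereas the printed formula gives $2q^2+2q$.

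## Future work

Lemma 2.1 is the only step in the proof of Theorem B that uses cohomology rather than cutting and pasting. For this reason, our argument does not recover the refinement of that theorem to virtual classes of varieties stated in [GP2]. It would be interesting to find a substitute for the lemma in that setting. Another question is whether semisimple conjugacy classes satisfy relations as simple as those of Proposition 3.2.
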